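\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\FLA}{\mathrm{FLA}(\Omega)}
\newcommand{\FAM}{\mathrm{FAM}(\Omega)}
\newcommand{\FIM}{\mathrm{FIM}(\Omega)}
\newcommand{\FLE}{\mathrm{FLE}(\Omega)}
\newcommand{\FG}{\mathrm{FG}(\Omega)}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\title{Coherency, confluence and free left ample monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M05, 20M30}

\begin{document}

\begin{abstract}
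Right coherency of a monoid $S$ means that finite presentability passes from right $S$-acts to their finitely generated subacts. Gould and Hartmann proved, by a long analysis of finitely generated right congruences, that the free left ample monoid on any set is right coherent.

We give a short proof of their theorem. A version of Levi's lemma holds in the free left ample monoid, and it supplies every finitely presented act with a finite confluent system of rewriting rules. A finitely generated subact is then presented by the rules that lie inside it. The same method shows that free left Ehresmann monoids are right coherent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $S$ denotes a monoid. By an \emph{$S$-act} we mean a set $M$ on which $S$ acts from the right, so that $m1=m$ and $(ms)t=m(st)$ for $m\in M$ and $s,t\in S$. We call $S$ \emph{right coherent} if, whenever $M$ is a finitely presented $S$-act, all finitely generated subacts of $M$ are again finitely presented. Actions from the left give the notion of \emph{left coherency}. These properties are modelled on coherency for rings, and arise in the model theory of acts \cite{gould:1992}.

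Groups, semilattices and free commutative monoids are right coherent \cite{gould:1992}. The case of free monoids, left open in that article, was settled by Gould, Hartmann and Ru\v{s}kuc \cite{ghr}. Developing the same method, Gould and Hartmann proved that the free left ample monoid $\FLA$ is right coherent for every set $\Omega$ \cite[Theorem 5.7]{gh}; theirs is the only earlier proof known to us. It verifies the internal characterisation of right coherency from \cite{gould:1992}. To do so, it reduces the sequences witnessing a right congruence to irreducible ones, takes these apart while controlling weights and diameters, and applies the pigeonhole principle. A further argument passes from finite to infinite $\Omega$.

Our purpose is to prove this theorem directly from the definition, for all $\Omega$ at once. Given a finitely presented act, we enlarge its generating set to a suitable finite set $C$, and rewrite a formal product $c\cdot as$ as $ca\cdot s$ whenever $c$ and $ca$ lie in $C$ and $a$ lies in a fixed finite set. One factorisation lemma shows that any two rewriting steps from the same point can be brought together by one further step on each side. Every equality in the act can therefore be established by rewriting both sides \emph{forwards}. As forward rewriting never leaves a subact, coherency follows.

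Several of the ingredients have a history. The factorisation lemma is a variant of Levi's lemma for words \cite{levi}. It sharpens \cite[Proposition 3.4]{gh}, according to which the solutions of an equation $\ba\bu=\bb\bv$ in $\FLA$ form a finitely generated act. The closure condition that it establishes resembles those imposed on Garside families \cite{ddm}. The confluence principle is classical \cite{newman}, and the idea that finitely many elements of the act govern its relations is already present in \cite{gh,ghr}. What we add is the choice of $C$ and of the rewriting rules, and the resulting criterion for coherency. No result of \cite{gh} or \cite{ghr} is assumed.

Section~\ref{sec:prelims} fixes notation and recalls two standard facts. We prove the factorisation lemma in Section~\ref{sec:levi}, and the right coherency of $\FLA$ in Section~\ref{sec:main}. The remaining sections are not needed for that result. In Section~\ref{sec:fle} we apply our criterion to the free left Ehresmann monoid. Gould and Johnson \cite{gj} showed that this monoid is weakly coherent but, in rank at least $2$, not left coherent; its right coherency is recorded as unknown in \cite{heath}. To complete the picture, Section~\ref{sec:negative} gives a brief verification of the counterexample by which Gould and Hartmann showed that $\FLA$, the free ample monoid and the free inverse monoid are not left coherent when $|\Omega|\geq 2$.

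\section{Preliminaries}\label{sec:prelims}

For a set $\Omega$, we regard the free monoid $\Omega^*$ as a submonoid of the free group $\FG$, and write $\epsilon$ for the empty word. The free inverse monoid $\FIM$ consists of the pairs $(A,a)$, where $A$ is a finite prefix closed set of reduced words of $\FG$ and $a\in A$. Its multiplication is
\[
(A,a)(B,b)=(A\cup aB,ab)
\]
and its identity is $\mathbf{1}=(\{\epsilon\},\epsilon)$. The \emph{free left ample monoid} and the \emph{free ample monoid} are the submonoids
\[
\FLA=\{(A,a):A\subseteq\Omega^*\}\quad\text{and}\quad\FAM=\{(A,a):a\in\Omega^*\}.
\]
As in \cite{gh}, a bold letter stands for the corresponding pair, so that $\ba=(A,a)$, $\bu=(U,u)$, and so on. A set $W\subseteq\Omega^*$ is \emph{factor closed} if it contains $\epsilon$ and all prefixes and suffixes of its members. Any finite set of words lies in a finite factor closed set.

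The free $S$-act on a set $X$ is $X\times S$, with action $(x,s)t=(x,st)$. An act is \emph{finitely presented} if it is isomorphic to the quotient of such an act, with $X$ finite, by a finitely generated congruence. For a subset $X$ of an act $M$, let $\kappa_X$ be the congruence on $X\times S$ given by
\[
(x,s)\mathrel{\kappa_X}(y,t)\quad\text{if and only if}\quad xs=yt\text{ in }M.
\]
As in any variety of algebras, finite presentability does not depend on the choice of finite generating set (for acts, see \cite{mr}). That is, \emph{if $X$ is finite and generates $M$, then $M$ is finitely presented if and only if $\kappa_X$ is finitely generated}.

Let $\to$ be a binary relation on a set. A \emph{descendant} of $p$ is an element that can be reached from $p$ along zero or more arrows. The relation has the \emph{diamond property} if, whenever $p\to q_1$ and $p\to q_2$, there is an $r$ with $q_1\to r$ and $q_2\to r$. The following well-known lemma needs no termination hypothesis.

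\begin{Lem}[{\cite{newman}}]\label{lem:cr}
If $\to$ has the diamond property, then any two elements related by the equivalence generated by $\to$ have a common descendant.
\end{Lem}

\begin{proof}
Two paths of lengths $m$ and $n$ starting at the same element can be completed, one diamond at a time, to an $m\times n$ grid. Thus any two descendants of an element have a common descendant, and so the relation of having a common descendant is transitive. It is also reflexive and symmetric, and contains $\to$.
\end{proof}

\section{$\FLA$: analysis of the equation $\ba\bu=\bb\bv$}\label{sec:levi}

Levi's lemma says that if $au=bv$ in $\Omega^*$, then we can remove a common suffix from $u$ and $v$ so that one of them becomes empty. We relax this conclusion by allowing a finite submonoid in place of $\{\epsilon\}$.

\begin{Def}\label{def:levi}
A finite subset $D$ of $S$ is a \emph{Levi set} if it contains a submonoid $E$ of $S$ with the following property. Whenever $au=bv$ with $a,b\in D$ and $u,v\in S$, there exist $u',v'\in D$ and $z\in S$ such that
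\[
u=u'z,\qquad v=v'z,\qquad au'=bv',
\]
and at least one of $u',v'$ lies in $E$.
\end{Def}

\begin{Lem}\label{lem:levi}
Every finite subset of $\FLA$ is contained in a Levi set.
\end{Lem}

\begin{proof}
Choose a finite factor closed set $W\subseteq\Omega^*$ containing the first coordinates of the given elements, and put
\[
D=\{(A,a)\in\FLA:A\subseteq W\},\qquad E=\{(A,a)\in D:a=\epsilon\}.
\]
Then $D$ is finite, and $E$ is a submonoid since $(A,\epsilon)(B,\epsilon)=(A\cup B,\epsilon)$.

Suppose that $\ba\bu=\bb\bv$ with $\ba,\bb\in D$, that is,
\[
A\cup aU=B\cup bV\quad\text{and}\quad au=bv.
\]
By symmetry we may assume that $b=aq$ and $u=qv$ for some $q\in\Omega^*$. Define
\[
U'=\{w\in U:aw\in W\},\quad V'=\{w\in V:bw\in W\},\quad Z=\{w\in V:qw\in U\}.
\]
These sets are finite and prefix closed, and they contain $q$, $\epsilon$ and $v$, respectively. Also $U',V'\subseteq W$, because $W$ is closed under suffixes. Hence
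\[
\bu'=(U',q)\in D,\qquad \bv'=(V',\epsilon)\in E,\qquad \bz=(Z,v)\in\FLA.
\]
We have $\ba\bu'=\bb\bv'$, since $aq=b$ and
\[
A\cup aU'=(A\cup aU)\cap W=(B\cup bV)\cap W=B\cup bV'.
\]

If $w\in U\setminus U'$, then $aw\notin B$, so $aw\in bV=aqV$; thus $w\in U\cap qV=qZ$. If $w\in V\setminus V'$, then $bw\notin A$, so $aqw=bw\in aU$; thus $w\in Z$. Therefore $U=U'\cup qZ$ and $V=V'\cup Z$, which gives $\bu=\bu'\bz$ and $\bv=\bv'\bz$.
\end{proof}

\section{Right coherency of the free left ample monoid}\label{sec:main}

Let $S$ be a monoid in which every finite subset is contained in a Levi set. Let $M$ be a finitely presented $S$-act and $N$ a finitely generated subact. Choose a finite generating set $X$ of $M$ that includes a generating set of $N$, and a finite set $H$ of pairs generating $\kappa_X$. Then choose a Levi set $D$, with submonoid $E$, that contains $a$ and $b$ for each pair $((x,a),(y,b))\in H$. Put
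\[
C=XDE=\{xde:x\in X,\ d\in D,\ e\in E\}\subseteq M.
\]
This set is finite, and satisfies $X\subseteq XD\subseteq C$ and $CE=C$. On $C\times S$ we define
\[
(c,as)\to(ca,s)\qquad\text{whenever } c,ca\in C,\ a\in D,\ s\in S.
\]

\begin{Lem}\label{lem:diamond}
The relation $\to$ has the diamond property.
\end{Lem}

\begin{proof}
Two arrows from the same element have the form
\[
(ca,u)\leftarrow(c,au)=(c,bv)\to(cb,v),
\]
where $a,b\in D$ and $ca,cb\in C$. Take $u',v',z$ as in Definition~\ref{def:levi}, and let $c'=cau'=cbv'$. One of $u',v'$ lies in $E$, so $c'\in CE=C$. As $u',v'\in D$, we obtain
\[
(ca,u)=(ca,u'z)\to(c',z)\leftarrow(cb,v'z)=(cb,v).\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:common}
Any two $\kappa_C$-related elements of $C\times S$ have a common descendant.
\end{Lem}

\begin{proof}
Let $\sim$ be the equivalence generated by $\to$. It is a congruence, since $p\to q$ implies $pt\to qt$ for $t\in S$, and it is contained in $\kappa_C$. For $((x,a),(y,b))\in H$ we have
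\[
(x,a)\to(xa,1)=(yb,1)\leftarrow(y,b),
\]
so $\sim$ contains $H$, and therefore $\kappa_X$. Moreover, each element of $C\times S$ is $\sim$-related to an element of $X\times S$, because
\[
(x,des)\to(xd,es)\to(xde,s)\qquad(x\in X,\ d\in D,\ e\in E,\ s\in S).
\]
Given $p\mathrel{\kappa_C}q$, choose $p',q'\in X\times S$ with $p\sim p'$ and $q\sim q'$. Then $p'\mathrel{\kappa_X}q'$, so $p\sim p'\sim q'\sim q$, and Lemma~\ref{lem:cr} applies.
\end{proof}

\begin{Prop}\label{prop:criterion}
If every finite subset of a monoid $S$ is contained in a Levi set, then $S$ is right coherent.
\end{Prop}

\begin{proof}
In the notation above, the finite set $Y=C\cap N$ generates $N$. We claim that $\kappa_Y$ is generated by its finite subset
\[
K=\{((c,a),(ca,1)):c,ca\in Y,\ a\in D\}.
\]
Consider an arrow $(c,as)\to(ca,s)$ with $c\in Y$. Since $N$ is a subact, $ca\in C\cap N=Y$. So the arrow ends in $Y\times S$, and it arises from a pair in $K$ on multiplying by $s$. Consequently all descendants of an element of $Y\times S$ lie in $Y\times S$, and are related to that element by the congruence on $Y\times S$ generated by $K$. The claim now follows from Lemma~\ref{lem:common}, and so $N$ is finitely presented.
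\end{proof}

Lemma~\ref{lem:levi} and Proposition~\ref{prop:criterion} together prove the theorem of Gould and Hartmann.

\begin{Thm}\label{thm:main}
The free left ample monoid on an arbitrary set $\Omega$ is right coherent.
\end{Thm}

Observe that a finite factor closed subset of $\Omega^*$ is a Levi set, with $E=\{\epsilon\}$. Thus Proposition~\ref{prop:criterion} also yields the theorem of \cite{ghr} that free monoids are right coherent.

\section{Coherency and free left Ehresmann monoids}\label{sec:fle}

The free left Ehresmann monoid $\FLE$ coincides with the free left adequate monoid, and has the following description, due to Kambites \cite{kambites}; see also \cite{gg,gj}. A \emph{tree} will mean a finite rooted tree with a distinguished \emph{end} vertex, whose edges are directed away from the root and labelled by letters of $\Omega$. Its \emph{trunk} is the path from the root to the end. A \emph{morphism} is a morphism of directed graphs preserving labels, root and end. The product $st$ of two trees is formed by attaching the root of $t$ to the end of $s$. A tree is \emph{pruned} if the identity is its only idempotent endomorphism. Each tree has a pruned retract, unique up to isomorphism, and $\FLE$ consists of the isomorphism types of pruned trees, multiplied by taking the pruned retract of the product.

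Since some power of any endomorphism is idempotent, all endomorphisms of a pruned tree are bijective. Hence $s$ and $t$ have isomorphic pruned retracts exactly when there are morphisms $s\to t$ and $t\to s$. We then write $s\equiv t$, and we view $\FLE$ as the monoid of trees modulo $\equiv$.

The \emph{address} of a vertex is the word labelling the path to it from the root. A \emph{limb} at a vertex $p$ consists of an edge leaving $p$ together with everything beyond that edge. A morphism preserves addresses, maps trunk onto trunk, and maps a limb at $p$ into a limb at the image of $p$.

\begin{Lem}\label{lem:fle}
Every finite subset of $\FLE$ is contained in a Levi set.
\end{Lem}

\begin{proof}
Choose a finite factor closed set $W$ containing all addresses in the given trees. Let $D$ consist of the classes of trees whose addresses all lie in $W$, and let $E\subseteq D$ be the submonoid given by those whose end is the root. In a pruned tree, distinct non-trunk limbs at a vertex are not isomorphic. By induction on height, there are therefore only finitely many pruned trees of each height over a finite alphabet. Thus $D$ is finite.

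Suppose that $au\equiv bv$, where the addresses of $a$ and $b$ lie in $W$, and $u$ and $v$ are pruned. Fix morphisms $\varphi\colon au\to bv$ and $\psi\colon bv\to au$, and use them to identify the two trunks. By symmetry we may assume that the end $p$ of $b$ lies on the trunk of $u$. Call a vertex of $au$ or $bv$ \emph{far} if its address in that product is not in $W$, and call a limb \emph{essential} if it contains a far vertex or a trunk edge. As $a$ and $b$ have no far vertices, the essential limbs at $p$ in $au$ and $bv$ lie in $u$ and $v$, respectively. Each is mapped into another such limb by $\varphi$ or $\psi$.

We first show that every far vertex of $u$ lies beyond $p$. Otherwise, some far vertex lies in a non-trunk limb $L$ of $u$ at a trunk vertex $r$ strictly before $p$. The non-trunk limbs of $bv$ at $r$ lie in $b$, so $\varphi$ must send the first edge of $L$ to the trunk edge leaving $r$. Then $\psi\circ\varphi$ maps $L$ into the limb of $u$ beginning with that trunk edge. Extending by the identity outside $L$, we obtain a non-injective endomorphism of the pruned tree $u$, a contradiction.

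Form $u'$ and $v'$ from $u$ and $v$ by deleting the far vertices and moving the end to $p$. Since $W$ is factor closed, these are trees representing elements of $D$ and $E$, respectively. Restricting $\varphi$ and $\psi$ gives $au'\equiv bv'$. Let $z$ be the subtree of $v$ consisting of $p$ and the essential limbs at $p$. The inclusions of $v'$ and $z$ in $v$ combine to give a morphism $v'z\to v$. Sending the essential limbs of $v$ at $p$ to $z$, and the others to $v'$, gives a morphism $v\to v'z$. Similarly, the inclusion of $u'$ and the restriction of $\psi$ to $z$ give a morphism $u'z\to u$. Finally, map the essential limbs of $u$ at $p$ into $z$ by $\varphi$. By the previous paragraph the rest of $u$ lies in $u'$, so we obtain a morphism $u\to u'z$. Thus $u\equiv u'z$ and $v\equiv v'z$.
\end{proof}

Applying Proposition~\ref{prop:criterion} once more, we deduce the following.

\begin{Thm}\label{thm:fle}
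The free left Ehresmann monoid on an arbitrary set $\Omega$ is right coherent.
\end{Thm}

\section{The negative results revisited}\label{sec:negative}

Theorem~\ref{thm:main} holds neither on the other side nor for the larger monoids of Section~\ref{sec:prelims}. Both the result below and the congruence used to prove it come from \cite[Section 7]{gh}; only the verification has been shortened.

\begin{Thm}\label{thm:negative}
If $|\Omega|\geq2$, then none of $\FLA$, $\FAM$ and $\FIM$ is left coherent, and neither $\FAM$ nor $\FIM$ is right coherent.
\end{Thm}

\begin{proof}
Let $S$ be one of the three monoids. Take distinct $x,y\in\Omega$ and put $\bx=(\{\epsilon,x\},x)$ and $\by=(\{\epsilon,y\},y)$. Write $\bu\mathrel{\rho}\bv$ if $\bu\bx^m=\bv\bx^n$ for some $m,n\geq0$. This is a left congruence, and is the least one containing $(\bx,\mathbf{1})$, so the left act $S/\rho$ is finitely presented. If $S$ is left coherent, then so is the subact generated by the class of $\by$. In that case the left congruence
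\[
\tau=\{(\bu,\bv):\bu\by\bx^m=\bv\by\bx^n\text{ for some }m,n\geq0\}
\]
is generated by a finite symmetric set $H$.

Let $P_k$ be the set of prefixes of $yx^k$, and put $\be_k=(P_k,\epsilon)$. Then $\be_k\by\bx^k=\by\bx^k$, so $\be_k\mathrel{\tau}\mathbf{1}$. Furthermore, any $\bu$ with $\bu\mathrel{\tau}\mathbf{1}$ has $u=\epsilon$. Indeed, $\bu\by\bx^m=\by\bx^n$ gives $u\in U\subseteq P_n\subseteq\Omega^*$, and then $uyx^m=yx^n$ forces $u=\epsilon$.

Choose $k$ such that $yx^k\notin a^{-1}A$ for all $(\ba,\bb)\in H$. We can pass from $\be_k$ to $\mathbf{1}$ by finitely many steps, each replacing some $\bt\ba$ by $\bt\bb$ with $(\ba,\bb)\in H$. At one of these steps $yx^k$ disappears from the first coordinate. It then lies in $T\cup tA$ but not in $T\cup tB$, so $yx^k\in tA$. However, $\bt\ba\mathrel{\tau}\mathbf{1}$ gives $t=a^{-1}$, contrary to the choice of $k$. Hence $S$ is not left coherent.

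Inversion is an anti-automorphism of $\FIM$. Composing it with the automorphism that inverts each generator, we obtain an anti-automorphism which maps $\FAM$ onto itself. Therefore these two monoids are not right coherent either.
\end{proof}

\end{document}
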